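# A short proof of the trace radical formula for free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safonkin proved that, in characteristic zero, the trace radical of a free product of two residually finite-dimensional algebras is the direct sum of the trace radicals of the factors. We give a short, self-contained proof. We start with commuting actions of the two factors, conjugate one of them by $1+tN$ with $N^2=0$, and read off the leading coefficient of a trace. The proof needs neither a normal form for the free product nor a computation of its cocenter. It also works over infinite fields of characteristic $p$, provided each factor has a representation of dimension prime to $p$.

## 1. Introduction

Algebras are nonzero, associative and unital over a field $k$. A *representation* is a unital homomorphism to $\operatorname{End}(V)$ with $0<\dim V<\infty$. An algebra $D$ is *residually finite-dimensional* (RFD) if its representations separate its elements.

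The *cocenter* of $D$ is $D_\natural=D/[D,D]$, where $[D,D]$ is the linear span of the commutators. We write $\bar d$ for the class of $d$. Each representation $\rho$ gives a functional $\chi_\rho(\bar d)=\operatorname{tr}\rho(d)$ on $D_\natural$. The *trace radical* of $D$ is
$$\operatorname{Rad}(D)=\bigcap_\rho\ker\chi_\rho\subseteq D_\natural .$$
Let $A*B$ be the unital free product, and let $\iota_A\colon A_\natural\to(A*B)_\natural$ and $\iota_B\colon B_\natural\to(A*B)_\natural$ be the natural maps.

**Theorem 1.** *Let $A$ and $B$ be RFD algebras over an infinite field $k$. If $\operatorname{char}k=p>0$, assume that each has a representation of dimension prime to $p$. Then $\iota_A$ and $\iota_B$ are injective, and*
$$\operatorname{Rad}(A*B)=\iota_A(\operatorname{Rad}(A))\oplus\iota_B(\operatorname{Rad}(B)).$$

**Previous work.** For free algebras in characteristic zero, the vanishing of the trace radical is well known; see Klep–Schweighofer [3] and Klep–Špenko [4]. The characteristic-zero case of Theorem 1 is exactly the main theorem of Safonkin [5, Theorem 1.2]. To my knowledge, that paper contains the only previous proof. It has three main stages.

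1. It computes $(A*B)_\natural$, using the normal form of $A*B$ and a recursively defined inverse map [5, Proposition 2.1].
2. To detect words of length $2r$, it realizes $2r$ functionals as matrix coefficients and glues the resulting representations in a circle [5, Lemmas 3.1 and 3.2].
3. It conjugates both factors by diagonal matrices involving $2r$ parameters. It then classifies the closed paths of matrix entries that contribute to a chosen Laurent monomial [5, Proposition 3.3].

**What is new.** The main contribution is a simpler proof. Stage 1 is replaced by an elementary spanning statement (Lemma 2) and explicit left inverses of $\iota_A$ and $\iota_B$. Stages 2 and 3 are replaced by one square-zero operator, defined in (3) below, and one parameter. There is no gluing or path analysis, because the coefficient we need is a leading coefficient and is a single product of operators for each word. The positive-characteristic case of Theorem 1 is not in [5] and requires no extra argument.

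**Credit for ideas.** From [5] I keep the overall plan: detect a longest cyclic word by a conjugated representation, then treat the remaining classes with tensor products. Conjugating a free factor by a matrix with a parameter is a classical device for linear groups; see Shalen [6]. Leading coefficients of traces of words in triangular or unipotent $2\times2$ matrices are used for free groups by Horowitz [1] and Keren [2]. The operators $T_s$ below are a form of the standard matrix-unit test for cyclic words in a free algebra; compare [3]. No result from these papers is used in the proofs.

## 2. The proof

Throughout this section $k$ is infinite, $A$ and $B$ are RFD, and $R=A*B$. We use only the universal property of $R$ and the fact that the images of $A$ and $B$ generate it.

Choose bases $\{1\}\sqcup X$ of $A$ and $\{1\}\sqcup Y$ of $B$, and regard $X$ and $Y$ as disjoint alphabets. An *alternating word* is a string $x_1y_1\cdots x_ry_r$ with $r\ge1$, $x_i\in X$ and $y_i\in Y$. We use the same notation for its product in $R$. A *rotation* of a string is a cyclic shift of its letters. Rotating a product does not change its class in $R_\natural$.

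**Lemma 2.** *Every class in $R_\natural$ has a representative*
$$h=a_0+b_0+\sum_{w\in W}\lambda_w\,w, \tag{1}$$
*where $a_0\in A$, $b_0\in B$, all $\lambda_w\in k$ are nonzero, and $W$ is a finite, possibly empty, set of alternating words, no two of which are rotations of each other.*

*Proof.* The products $a_1b_1\cdots a_rb_r$ with $a_i\in A$ and $b_i\in B$ span $R$. We show by induction on $r$ that, modulo $[R,R]$, each lies in the span of $A$, $B$ and the alternating words.

By multilinearity, assume that all factors belong to the chosen bases. If no factor is $1$, the product is an alternating word. If some factor is $1$ and $r=1$, the product comes from $A$ or $B$. If some factor is $1$ and $r\ge2$, rotate so that this factor is $a_1$ or $b_1$. The class is then that of
$$a_2b_2\cdots a_r(b_rb_1)\qquad\text{or}\qquad(a_1a_2)b_2\cdots a_rb_r,$$
respectively, and the induction hypothesis applies.

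Finally, collect words that are rotations of each other and discard zero terms. ∎

**Proposition 3.** *If $h$ is as in (1) and $W\neq\varnothing$, then $h$ has nonzero trace in some representation of $R$.*

*Proof.* Let $u$ be a longest word in $W$, of length $2r$. Let $S$ be the finite set of letters occurring in the words of $W$.

*Step 1: operators that recognize $u$.* Let $L$ be the vector space whose basis is the set of distinct rotations of the string $u$, including those that begin in $Y$. For $s\in S$, define $T_s\in\operatorname{End}(L)$ as follows. If a basis string ends in $s$, then $T_s$ moves that last letter to the front. Otherwise $T_s$ sends the string to $0$.

For a string $w=s_1\cdots s_{2r}$ with letters in $S$, the product $T_{s_1}\cdots T_{s_{2r}}$ fixes a basis string equal to $w$ and kills every other basis string. Hence
$$\operatorname{tr}(T_{s_1}\cdots T_{s_{2r}})=\begin{cases}1&\text{if $w$ is a rotation of $u$,}\\0&\text{otherwise.}\end{cases} \tag{2}$$

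*Step 2: a square-zero operator.* Every finite-dimensional subspace $E\subseteq A$ embeds in a finite-dimensional quotient of $A$. Indeed, take an ideal $I$ of finite codimension that minimizes $\dim(E\cap I)$. If $E\cap I$ contained a nonzero element, we could lower this dimension by intersecting $I$ with the kernel of a representation that does not kill that element.

We can therefore choose finite-dimensional quotients $A'$ of $A$ and $B'$ of $B$ in which $\{1\}\cup(S\cap X)$ and $\{1\}\cup(S\cap Y)$, respectively, remain linearly independent. Put $C=A'\otimes B'$, and let $\pi\colon R\to C$ be the homomorphism induced by $a\mapsto a\otimes1$ and $b\mapsto1\otimes b$. The elements $1$ and $\pi(s)$, $s\in S$, are distinct members of a tensor product basis of $C$. So there is a *linear* map
$$f\colon C\to\operatorname{End}(L)\qquad\text{with}\qquad f(1)=0,\quad f(\pi(s))=T_s\quad(s\in S).$$

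On $V=C\otimes L$, define a representation $\rho$ of $R$ and an operator $N$ by
$$\rho(z)(c\otimes v)=\pi(z)c\otimes v,\qquad N(c\otimes v)=1\otimes f(c)v. \tag{3}$$
The image of $N$ lies in $1\otimes L$, and $N^2=0$ because $f(1)=0$. Moreover,
$$N\rho(s)(1\otimes v)=1\otimes T_sv\qquad(s\in S).$$
Thus $N\rho(s_1)\cdots N\rho(s_{2r})$ maps $V$ into $1\otimes L$ and acts on that subspace as $T_{s_1}\cdots T_{s_{2r}}$. It follows that
$$\operatorname{tr}\bigl(N\rho(s_1)\cdots N\rho(s_{2r})\bigr)=\operatorname{tr}(T_{s_1}\cdots T_{s_{2r}}). \tag{4}$$

*Step 3: the leading coefficient.* For $t\in k$, the operator $1+tN$ has inverse $1-tN$. Hence there is a representation $\rho_t$ of $R$ with
$$\rho_t(a)=(1+tN)\rho(a)(1-tN)\quad(a\in A),\qquad\rho_t(b)=\rho(b)\quad(b\in B).$$
For $x\in X$ and $y\in Y$,
$$\rho_t(xy)=-t^2\,N\rho(x)\,N\rho(y)+(\text{terms of degree at most $1$ in }t).$$
So for an alternating word $w=s_1\cdots s_{2j}$, the operator $\rho_t(w)$ is a polynomial in $t$ of degree at most $2j$. Its coefficient of $t^{2j}$ is $(-1)^jN\rho(s_1)\cdots N\rho(s_{2j})$.

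Now consider the coefficient of $t^{2r}$ in the polynomial $\operatorname{tr}\rho_t(h)$. The traces of $a_0$ and $b_0$ do not depend on $t$, and words shorter than $u$ contribute only lower powers of $t$. By (4) and (2), the only word of length $2r$ in $W$ that contributes is $u$. The coefficient is therefore
$$(-1)^r\lambda_u\neq0.$$
Since $k$ is infinite, $\operatorname{tr}\rho_t(h)\ne0$ for some $t\in k$. ∎

**Proof of Theorem 1.** Fix representations $\alpha$ of $A$ and $\beta$ of $B$ whose dimensions are nonzero in $k$. In characteristic zero any representations will do, and they exist because $A$ and $B$ are RFD. Put $\tau_A=\chi_\alpha/\dim\alpha$ and $\tau_B=\chi_\beta/\dim\beta$.

The linear map $A\otimes B\to A_\natural$ given by $a\otimes b\mapsto\tau_B(\bar b)\,\bar a$ kills commutators. Composing it with the natural homomorphism $R\to A\otimes B$ gives a map $P_A\colon R_\natural\to A_\natural$ with
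$$P_A\iota_A=\mathrm{id},\qquad P_A\iota_B(\bar b)=\tau_B(\bar b)\,\bar1. \tag{5}$$
For any representation $\sigma$ of $A$, regard $\sigma\otimes\beta$ as a representation of $R$ through $R\to A\otimes B$. Checking on tensors $a\otimes b$ gives
$$\chi_\sigma\circ P_A=\chi_{\sigma\otimes\beta}/\dim\beta.$$
Hence $P_A(\operatorname{Rad}(R))\subseteq\operatorname{Rad}(A)$. Define $P_B\colon R_\natural\to B_\natural$ symmetrically; it has the symmetric properties.

By (5) and its counterpart, $\iota_A$ and $\iota_B$ are injective. The sum $\iota_A(\operatorname{Rad}(A))+\iota_B(\operatorname{Rad}(B))$ is direct, because $P_A$ is injective on the first summand and zero on the second. This sum lies in $\operatorname{Rad}(R)$, because representations of $R$ restrict to representations of $A$ and $B$.

Conversely, let $\xi\in\operatorname{Rad}(R)$. By Lemma 2 and Proposition 3, $\xi=\iota_A(\bar a)+\iota_B(\bar b)$ for some $a\in A$ and $b\in B$. The equation $\chi_{\alpha\otimes\beta}(\xi)=0$ gives $\tau_A(\bar a)+\tau_B(\bar b)=0$. Therefore, by (5) and its counterpart,
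$$\iota_A(P_A\xi)+\iota_B(P_B\xi)=\xi+\bigl(\tau_A(\bar a)+\tau_B(\bar b)\bigr)\bar1=\xi.$$
Since $P_A\xi\in\operatorname{Rad}(A)$ and $P_B\xi\in\operatorname{Rad}(B)$, this proves the theorem. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Trace-RFD algebras

An algebra is *trace-RFD* if it is RFD and its trace radical is zero. Safonkin deduces the next result [5, Corollary 1.3] using a 1983 theorem of Lichtman, quoted in [5, §1]: a free product is RFD if and only if both factors are. Proposition 3 supplies that ingredient as well.

**Corollary 4.** *In characteristic zero, $A*B$ is trace-RFD if and only if $A$ and $B$ are.*

*Proof.* By Theorem 1, it suffices to show that $R=A*B$ is RFD if and only if $A$ and $B$ are. The factors embed in $R$, as one sees by mapping to $A\otimes B$. So they are RFD if $R$ is.

Conversely, suppose that $A$ and $B$ are RFD. Adjoin central variables to form $A^+=A[\varepsilon]/(\varepsilon^2)$ and $B^+=B[\delta]/(\delta^2)$. These algebras are RFD, and we give them the alphabets $X\cup\{\varepsilon\}\cup\varepsilon X$ and $Y\cup\{\delta\}\cup Y\delta$.

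Write a given $0\ne z\in R$ as a linear combination, with nonzero coefficients, of distinct strings $a_1b_1\cdots a_rb_r$ of basis elements in which only $a_1$ and $b_r$ may equal $1$. This is possible by induction on $r$, since an interior $1$ can be removed by multiplying its two neighbours.

In $A^+*B^+$, the element $\varepsilon z\delta$ is the corresponding combination of the distinct alternating words $(\varepsilon a_1)b_1\cdots a_r(b_r\delta)$. No two of these are rotations of each other, because only the first letter involves $\varepsilon$. By Proposition 3, some representation of $A^+*B^+$ does not kill $\varepsilon z\delta$. Its pullback to $R$ does not kill $z$. ∎

### The hypotheses in positive characteristic

The dimension hypothesis cannot be dropped. In characteristic $p$, take $A=M_p(k)$ and $B=k$. The identity of $A*B=M_p(k)$ has trace zero, so it is a sum of commutators. Thus $\iota_B$ is not injective.

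The hypothesis that $k$ is infinite cannot be dropped either. Take $k=\mathbb F_q$ and $A=B=k\times k$, generated by idempotents $e$ and $e'$ respectively. Both factors have one-dimensional representations and zero trace radical. Every square matrix $M$ over $\mathbb F_q$ satisfies $\operatorname{tr}(M^q)=(\operatorname{tr}M)^q=\operatorname{tr}M$. So the class of $h=(ee')^q-ee'$ lies in $\operatorname{Rad}(A*B)$. This class is nonzero, because the homomorphism $A*B\to M_2(k[t])$ given by
$$e\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad e'\mapsto\begin{pmatrix}t&t\\1-t&1-t\end{pmatrix}$$
sends $h$ to a matrix of trace $t^q-t\neq0$.
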